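\documentclass[11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Gd}{\mathcal G_{\mathrm{diag}}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\title{The Order--Distance Tradeoff for Transversal Gates\\ of Exact Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how distance limits the order of transversal logical gates on exact qubit codes. He, Zhang, Huang, and Zeng (arXiv:2610.29955) classified transversal diagonal gates using an order cutoff that grows with the code dimension and does not improve beyond distance three. We prove that the entire transversal logical group of an $((n,K,d))$ code with $d\ge2$, including its non-diagonal gates, has order at most $(C\frac nd\log\frac{2n}d)^{n/2}$ for an absolute constant $C$. For nondegenerate codes of distance at least three, the same bound holds for the physical order of every code-preserving diagonal product gate. We then construct codes that attain the leading exponent with a single phase gate on one logical qubit. In particular, at distance $d=n^\delta$, for every fixed $0<\delta<1$, the largest gate order and the largest group order are both $n^{((1-\delta)/2+o(1))n}$.
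\end{abstract}

\section{Introduction}

A transversal gate acts on each qubit of a code block separately, so one faulty component cannot corrupt the others. The cost of this protection is the Eastin--Knill theorem: on a code that detects all single-qubit errors, transversal gates induce only a finite group of logical operations \cite{EK}. The theorem does not say how large the group can be. We study the quantitative question: \emph{what is the largest order of a transversal logical gate on $n$ qubits at distance $d$?}

For stabilizer codes the available phases are dyadic \cite{AJ} and expensive. A phase gate of order $m=2^j\ge8$ on one logical qubit requires $2m-2$ physical qubits already at distance two \cite{ZL}. Nonadditive codes allow other orders, as shown by permutation-invariant constructions \cite{KT} and by the subset-sum--linear-programming (SSLP) method \cite{SSLP}. They also allow much larger orders. Wu, Lin, and Cheng \cite{WLC} store phases in cyclic registers. Zhang and Liu \cite{ZL} show that, at small fixed relative distance, addressing $g$ groups among $k$ logical qubits with phases of order $2^j$ takes $\Theta(k+jg)$ qubits. The orders in these constructions are at most exponential in the length.

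He, Zhang, Huang, and Zeng \cite{HZHZ} gave a general upper bound. They proved that a diagonal logical action of order $m$ has a physical representative of order $q$ with $m\mid q$ and $q\le\beta_{n+K-1}$, where $\beta_\nu$ is the largest Smith invariant factor of an invertible binary matrix of size at most $\nu$. For $K=2$ and $d\ge3$ they obtained $q\le\beta_n$. These cutoffs make the SSLP search exhaustive. They listed stronger bounds at larger distance, and symmetries with no common diagonalizing product basis, as further problems. Ehara and Haruna \cite{EH} then showed that a nontrivial transversal gate needs a total rotation of about $d/2$ turns. Combined with the pigeonhole principle, this bounds the diagonal logical group by $(O(n/d))^n$.

Our main result is that the correct exponent is $n/2$. Let $M_d(n)$ be the largest order of a transversal diagonal logical gate on one logical qubit, and let $\Gamma_d(n)$ be the largest order of the full transversal logical group at any code dimension. With $\lambda=\sqrt{\log n\,\log\log n}$, we prove
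\begin{equation}
 \boxed{\frac n2\log\frac nd-O(n\lambda)\le\log M_d(n)\le\log\Gamma_d(n)
 \le\frac n2\log\frac nd+O\Bigl(n\log\log\frac{4n}d\Bigr).}
 \label{eq:main}
\end{equation}
The upper bound, proved in Section~\ref{sec:upper}, holds for all $2\le d\le n$. That section also removes $K$ from the physical-order cutoff of Ref.~\cite{HZHZ} and makes the cutoff decrease with distance for nondegenerate codes. The lower bound, proved in Section~\ref{sec:lower}, holds for $2\le d\le n2^{-C\lambda}$, and hence at every distance $n^\delta$ with $0<\delta<1$.

The construction draws on several ideas from outside quantum coding. These are the ill-conditioned binary matrices of Alon and V\~u \cite{AV}, which extend a construction of H\aa stad \cite{Has}; the fooling distributions of Sherstov \cite{She,She2}; the expander method of Alekhnovich and Razborov \cite{AR}; and batch codes \cite{IKOS}. The new step is an amplification that multiplies the length by about $k$ and the distance by $k^{1-o(1)}$, while almost preserving the logarithm of the gate order per qubit.

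\section{Preliminaries}

Logarithms are binary unless written $\ln$, and all implied constants are absolute.

\subsection{Codes, gates, and orders}

A code of dimension $K\ge2$ with projector $P$ has distance at least $d$ if $PEP$ is a multiple of $P$ for every Pauli operator $E$ of weight less than $d$ \cite{KL}. We write $((n,K,d))$ for such a code on $n$ qubits. It is \emph{nondegenerate} if the operators $EP$, for $E$ of weight at most $\lfloor(d-1)/2\rfloor$, are linearly independent. We identify a real polynomial $f$ on $\{0,1\}^n$ with the corresponding diagonal operator. For every unit code vector $\psi$,
\begin{equation}
 PfP=\bra\psi f\ket\psi\,P\qquad\text{if }\deg f<d.
 \label{eq:KL}
\end{equation}

Let $\mathcal G(P)$ be the group of logical actions, modulo phase, of code-preserving products of one-qubit unitaries. Its subgroup $\Gd(P)$ comes from the gates
\[
 D(\theta)=\bigotimes_{j=1}^n\diag(1,\e^{2\pi\ii\theta_j}).
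\]
The code-preserving phase vectors $\theta$ form a subgroup $\mathcal T_P$ of $\R^n/\Z^n$. For an element of $\Gd(P)$, let $q_{\min}$ be the least order of a physical gate $D(\theta)$ inducing it. The logical order divides $q_{\min}$.

Thus $\Gamma_d(n)$ is the maximum of $|\mathcal G(P)|$ over all $((n,K,d))$ codes, and $M_d(n)$ is the maximum element order in $\Gd(P)$ over all $((n,2,d))$ codes. We use one property of $\beta_n$: if $C$ is an invertible binary matrix of size at most $n$, then $cC^{-1}$ is integral for some positive integer $c\le\beta_n$.

\subsection{Norming sets}

Let $\mathcal F$ be a linear space of real functions on a finite set $\Omega$. A subset $T$ is \emph{$N$-norming} for $\mathcal F$ if
\[
 \max_\Omega|f|\le N\max_T|f|\qquad\text{for all }f\in\mathcal F.
\]
The norm of a signed measure is the sum of the absolute values of its masses. By the Hahn--Banach theorem, a linear functional on $\mathcal F$ that is bounded by $N\max_T|f|$ is integration against a signed measure on $T$ of norm at most $N$. We refer to this fact as \emph{duality}.

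For a finite alphabet $V$ containing $0$, the \emph{monomials} $\prod_{j\in J}\mathbf 1[x_j=v_j]$ with all $v_j\ne0$ form a basis of the functions on $V^k$. Such a monomial has degree $|J|$. To prove that a set is norming, it is enough to control leading coefficients.

\begin{lemma}[Leading coefficients]
\label{lem:leading}
Let $T\subseteq V^k$. Suppose that, for every $e<h$ and every $f$ of degree at most $e$, each degree-$e$ coefficient of $f$ has absolute value at most $\Lambda\max_T|f|$. Then $T$ is $(1+2^k\Lambda)^h$-norming for the functions of degree less than $h$.
\end{lemma}

\begin{proof}
Let $N_e$ be the best norming constant in degree at most $e$, with $N_{-1}=0$. Suppose $\deg f\le e$ and $|f|\le1$ on $T$. At most $2^k$ monomials are nonzero at any point, so the degree-$e$ part of $f$ is bounded by $2^k\Lambda$ everywhere. The remainder is then bounded by $1+2^k\Lambda$ on $T$. Hence $N_e+1\le(1+2^k\Lambda)(N_{e-1}+1)$.
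\end{proof}

\section{Bounds on logical and physical orders}
\label{sec:upper}

We first obtain a cutoff that depends only on the length. We then bring in the distance through a packing argument and extend the result to non-diagonal gates.

\subsection{A cutoff independent of the code dimension}

The following theorem uses the rational-replacement method of Ref.~\cite{HZHZ}, without auxiliary variables for the logical phases.

\begin{theorem}[Dimension-free cutoff]
\label{thm:cutoff}
For every $((n,K,d))$ code with $d\ge2$, we have $|\Gd(P)|\le n^{n/2}$, and every element of $\Gd(P)$ has $q_{\min}\le n^{n/2}$. If $d\ge3$, then $q_{\min}\le\beta_n$.
\end{theorem}

\begin{proof}
Let $A$ have a row $x-y$ for each nonzero entry $P_{xy}$. Then $D(t)$ preserves the code exactly when $At$ is integral. If $At=0$, the polynomial $t\cdot x$ commutes with $P$, so by Eq.~\eqref{eq:KL} the gate $D(t)$ acts as a scalar. Fix a nonsingular submatrix $C$ of $A$ of maximal size, with column set $J$. For each code-preserving $t$ there is a $t'$ supported on $J$ with $At'=At$. It induces the same logical action, and $t'_J\in C^{-1}\Z^J$. The group $C^{-1}\Z^J/\Z^J$ has order $|\det C|\le n^{n/2}$ by Hadamard's inequality. This proves the first two bounds.

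Now let $d\ge3$, and let $\psi$ be an eigenvector of $D(t)$ in the code. Bit flips change the phases only by signs, so we may assume $0^n\in\supp\psi$. Repeat the replacement with the binary matrix $A$ whose rows are the strings in $\supp\psi$; again $At$ is integral. The polynomial $f=(t-t')\cdot x$ vanishes on $\supp\psi$. Equation~\eqref{eq:KL} gives $Pf^2P=0$, so $fP=0$ and $D(t')P=D(t)P$. Since $C$ is now binary, $D(t')$ has order at most $\beta_n$.
\end{proof}

\subsection{Dependence on the distance}

As in Ref.~\cite{EH}, we test the code with polynomials in $t\cdot x$. The gain comes from needing to control $t\cdot x$ on only a small set of strings, where random phases cancel. Put
\[
 \Phi(n,d):=2\Bigl(256\,\frac nd\,\ln\frac{\e n}d\Bigr)^{n/2}.
\]

\begin{theorem}[Distance-dependent order bound]
\label{thm:upper}
Every $((n,K,d))$ code with $d\ge2$ satisfies
\[
 |\Gd(P)|\le\Phi(n,d),\qquad|\mathcal G(P)|\le12^n\,\Phi(n,d).
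\]
If $d\ge3$ and the code is nondegenerate, then $|\mathcal T_P|\le\Phi(n,d)$. In that case every code-preserving $D(\theta)$ has physical order at most $\Phi(n,d)$.
\end{theorem}

\begin{proof}
For $d=2$ the diagonal bound follows from Theorem~\ref{thm:cutoff}. In the first two steps, let $d\ge3$ and $\ell=\lfloor(d-1)/2\rfloor\ge d/4$.

\emph{A small test set.}
Choose a unit code vector $\psi$ that is a common eigenvector of the gates $D(\theta)$, $\theta\in\mathcal T_P$. By Carath\'eodory's theorem, some probability distribution on a set $T\subseteq\supp\psi$ with
\[
 |T|\le\sum_{i<d}\binom ni\le(\e n/d)^d
\]
has the same moments of degree less than $d$ as $|\psi(x)|^2$.

Suppose $D(t)$ preserves the code and $|t\cdot x|<\ell/2$ on $T$. The values of $t\cdot x$ on $T$ are congruent modulo one, so there are at most $\ell$ of them, say $y_i$. The polynomial $f=\prod_i(t\cdot x-y_i)$ vanishes on $T$, and $\deg f^2<d$. Hence $Pf^2P=0$ and $fP=0$. Every string in the support of the code therefore has $t\cdot x\equiv y_1\pmod1$, and $D(t)$ acts as a scalar. If the code is nondegenerate, $fP=0$ forces $f=0$ on the whole cube, and so $t\in\Z^n$.

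\emph{Packing.}
Set $\epsilon=\ell/(8\sqrt{nd\ln(\e n/d)})<1/2$ and
\[
 \mathcal B=\{t\in(-\epsilon,\epsilon)^n:|t\cdot x|<\ell/4\text{ for all }x\in T\}.
\]
By Hoeffding's inequality, a uniform point of $(-\epsilon,\epsilon)^n$ lies outside $\mathcal B$ with probability at most
\[
 2|T|\exp\bigl(-\ell^2/(32n\epsilon^2)\bigr)\le2(\e n/d)^{-d}\le\tfrac12.
\]
Thus $\mathcal B$ has volume at least $(2\epsilon)^n/2\ge1/\Phi(n,d)$. If $\theta,\theta'\in\mathcal T_P$ and the translates $\theta+\mathcal B$ and $\theta'+\mathcal B$ meet in the torus, then $\theta-\theta'$ has a lift $t$ with $|t\cdot x|<\ell/2$ on $T$. The two gates then induce the same logical action, and in the nondegenerate case they coincide. Comparing volumes proves the bounds on $\Gd(P)$ and $\mathcal T_P$.

\emph{Non-diagonal gates.}
Modulo phases, the code-preserving product gates form a closed subgroup $\mathcal H$ of $SO(3)^n$. Its identity component $\mathcal H^0$ has trivial logical action \cite{EK}. Let $\mathcal N$ be the normalizer in $\mathcal H$ of a maximal torus of $\mathcal H^0$. Conjugacy of maximal tori gives $\mathcal H=\mathcal N\mathcal H^0$, so $\mathcal N$ maps onto $\mathcal G(P)$. The identity component of $\mathcal N$ is the torus. Each coordinate projection of $\mathcal N$ is therefore finite or conjugate to $SO(2)$ or $O(2)$. By the classification of finite rotation groups, each projection has a subgroup of index at most $12$ consisting of rotations about one axis. Hence a subgroup of $\mathcal N$ of index at most $12^n$ is diagonal in one product basis. Apply the diagonal bound in that basis.
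\end{proof}

An exhaustive SSLP search may therefore discard all data with $m>\Phi(n,d)$. A search for nondegenerate codes with $d\ge3$ may also discard all data with $q>\Phi(n,d)$.

\section{Codes attaining the tradeoff}
\label{sec:lower}

We now show that the exponent in Theorem~\ref{thm:upper} cannot be lowered.

\begin{theorem}[Gates of near-maximal order]
\label{thm:lower}
There is a constant $C$ such that, for all sufficiently large $n$ and all $2\le d\le n2^{-C\lambda}$, where $\lambda=\sqrt{\log n\,\log\log n}$,
\[
 \log M_d(n)\ge\frac n2\log\frac nd-Cn\lambda.
\]
\end{theorem}

The target order far exceeds $2^n$, so almost all residue classes of the relevant subset sum contain no bit string. We work only with residues that have a few nonzero digits in a large base. Sections~\ref{sec:digits}--\ref{sec:amplify} make these residues indistinguishable to low-degree polynomials when signed measures are allowed. Section~\ref{sec:positive} passes to probability distributions. We begin with two general tools.

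\subsection{Exact completion and registers}

Matching diagonal moments is usually only a necessary condition for a code. It becomes sufficient if we may add a few qubits. Separating the support strings in Hamming distance is a familiar way to remove the off-diagonal conditions \cite{MO}; here the separating label is stored in a second code.

\begin{lemma}[Exact completion]
\label{lem:complete}
Let $\mu_0,\mu_1$ be probability distributions on $\{0,1\}^\nu$ with equal moments of degree less than $d$. Suppose $\theta\cdot x\equiv b\phi\pmod1$ on $\supp\mu_b$, where $\phi\notin\Z$. Then some code of distance at least $d$ on $\nu+O(d\log(2\nu/d))$ qubits has the transversal diagonal logical gate $\diag(1,\e^{2\pi\ii\phi})$.
\end{lemma}

\begin{proof}
The supports are disjoint, so $d\le\nu$. Greedily color the cube with at most $(\e\nu/d)^d$ colors so that distinct strings of the same color are at distance at least $d$. Asymptotically good quantum codes \cite{CS} provide a code of distance at least $d$ on $O(d\log(2\nu/d))$ qubits with an orthonormal state $\ket{\overline c}$ for each color $c$. Put
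\[
 \ket{b_L}=\sum_x\sqrt{\mu_b(x)}\,\ket x\ket{\overline{c(x)}}.
\]
For a Pauli operator $E\otimes E'$ of weight less than $d$, there is a scalar $\alpha_{E'}$ such that
\[
 \bra{b_L}E\otimes E'\ket{b'_L}
 =\alpha_{E'}\sum_{c(x)=c(x')}\sqrt{\mu_b(x)\mu_{b'}(x')}\,\bra xE\ket{x'}.
\]
Only terms with $x=x'$ survive. The sum thus vanishes for $b\ne b'$, and for $b=b'$ it is independent of $b$ by the moment condition. The required gate is $D(\theta)\otimes I$.
\end{proof}

The second tool stores an integer so that low-degree moments depend on it polynomially. It is essentially due to Sherstov \cite{She,She2}, and we include a proof of the form we need.

\begin{lemma}[Registers]
\label{lem:register}
For integers $r\ge1$ and $m\ge2$, there are $O(r+\log m)$ bits with integer weights having the following property. For each integer $|\zeta|<m$ there is a probability distribution $\rho_\zeta$ on strings of weighted sum exactly $\zeta$. The mean under $\rho_\zeta$ of each monomial of degree $e<r$ is a polynomial in $\zeta$ of degree at most $e$.
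\end{lemma}

\begin{proof}
Choose $\nu=O(r+\log m)$ so that $m$ and $W=\sum_{i\le2r}\binom\nu i$ are both at most $2^{\nu/10}$. Draw $a$ uniformly from $\{0,\ldots,m-1\}^\nu$. With $\chi_S(y)=\prod_{i\in S}(-1)^{y_i}$, put
\[
 X_{z,S}=m2^{-\nu}\sum_{y\ne0}\mathbf 1[a\cdot y\equiv z\bmod m]\,\chi_S(y).
\]
Two distinct nonzero binary vectors have a $2\times2$ minor equal to $\pm1$. The residues $a\cdot y$ are therefore uniform and pairwise independent, which gives $\mathbb E(X_{z,S}-\mathbf 1[S=\varnothing])^2\le2m2^{-\nu}$. Summing over all residues $z$ and all $|S|\le2r$, we find an $a$ for which every deviation is at most $(2m^2W2^{-\nu})^{1/2}\le1/(3W)$.

For each $z$, the matrix $(X_{z,S\triangle S'})_{|S|,|S'|<r}$ is then within $1/3$ of the identity in the $\ell_1$ operator norm. It maps some vector $g$ to the unit vector $\mathbf 1_\varnothing$, with $\|g-\mathbf 1_\varnothing\|_1\le1/2$. Consequently
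\[
 \pi_z(y)=m2^{-\nu}\,\mathbf 1[y\ne0,\ a\cdot y\equiv z]\sum_Sg_S\chi_S(y)
\]
is a probability distribution whose moments of degree less than $r$ are those of the uniform distribution.

To sample $\rho_\zeta$, draw $y$ from $\pi_{\zeta\bmod m}$ and set $\kappa=(a\cdot y-\zeta)/m\in\{0,\ldots,\nu\}$. Append a uniformly random string of $\nu$ bits containing $\kappa$ ones, and give each new bit the weight $-m$. A product of $j$ new bits has conditional mean $\binom\kappa j/\binom\nu j$. A monomial of degree $e$ therefore has a conditional mean of total degree at most $e$ in $(y,\zeta)$. For $e<r$, we may average this over uniform $y$.
\end{proof}

\subsection{Digits in a large base}
\label{sec:digits}

Fix a large target length $n$ and an integer $s$ with $\log n\le s\le n$. Alon and V\~u \cite{AV} proved that there is an invertible $s\times s$ binary matrix $A$ such that the largest absolute value $B$ of an entry of $A^{-1}$ satisfies
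\begin{equation}
 \log B\ge\tfrac12s\log s-O(s).
 \label{eq:AV}
\end{equation}
The number $B$ is rational, and $n\le B\le s^{s/2}$, the upper bound coming from Cramer's rule. Let $a$ be a column of $A^{-1}$ containing $\pm B$.

A \emph{cell} consists of $s+O(\log n)$ bits. Their weights are $a_1,\ldots,a_s$, the powers of two up to $n$, and one further weight that makes the total zero. Let $\mathcal D$ be the set of subset sums of these weights. Complementation shows that $\mathcal D=-\mathcal D$. The set $\mathcal D$ contains $0,1,\ldots,n$ and $B$, and its elements have absolute value at most $(s+2)B$.

For $L\ge1$, put $Q=B^L$. The \emph{digits} are the numbers $B^pu$ with $0\le p<L$ and $u\in\mathcal D$, usually read in $\R/Q\Z$. Let $V_L\subset\R/Q\Z$ be the set of sums of five digits.

\begin{lemma}[Almost additive functions are bounded]
\label{lem:rigid}
Let $f$ be a real function on the digits modulo $Q$ such that $|f(u)+f(v)+f(w)|\le1$ whenever $u+v+w\equiv0$. Then $|f|\le B^{O(1)}$, uniformly in $L$.
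\end{lemma}

\begin{proof}
The hypothesis gives $f(0)=O(1)$, $f(-u)=-f(u)+O(1)$, and $f(u+v)=f(u)+f(v)+O(1)$ whenever $u$, $v$, and $u+v$ are digits. Fix $p<L$ and put $g(u)=f(B^pu)$ for $u\in\mathcal D$. Partial sums of a subset sum lie in $\mathcal D$, so $g$ is additive over the terms of a subset sum up to $O(s)$.

Apply this to the rows of $A$. Since $Aa$ is a standard basis vector, $A\,(g(a_i))_i=g(1)Aa+O(s)$ entrywise. Hence $g(a_i)=a_ig(1)+O(s^2B)$. Repeated doubling gives $g(2^i)=2^ig(1)+O(n)$ for $2^i\le n$. Every element of $\mathcal D$ is, up to sign, a subset sum of these weights, so
\[
 f(B^pu)=uf(B^p)+O(s^3B)\qquad(u\in\mathcal D).
\]
Take $u=B$ and descend from $f(B^L)=f(0)$. This gives $f(B^p)=O(s^3B)$ uniformly in $p$, and the displayed equation then bounds $f$ on all digits.
\end{proof}

As a result, a signed measure can have a prescribed sum while appearing to be zero on any four coordinates.

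\begin{lemma}[Local hiding]
\label{lem:local}
Let $c$ be a sum of $15$ digits. There is a signed measure of norm $B^{O(1)}$ on the $27$-tuples of digits with sum $c$ modulo $Q$ whose marginal on any four coordinates is the unit mass at zero.
\end{lemma}

\begin{proof}
Consider a function $f_0+f_1(u_1)+f_2(u_2)+f_3(u_3)$, with $f_i(0)=0$, that is bounded by $1$ on the triples of digits with sum zero. Then $|f_0|\le1$. Comparing $(v,0,-v)$ with $(0,v,-v)$ gives $|f_1-f_2|\le4$, and likewise $|f_1-f_3|\le4$. Thus Lemma~\ref{lem:rigid} applies to $f_1/10$. By duality, for each digit $v\ne0$ there is a signed measure $\tau_v$ on zero-sum triples, of norm $B^{O(1)}$, that extracts the coefficient $f_1(v)$. It has total mass zero.

Now take a monomial $\prod_{j\in J}\mathbf 1[u_j=v_j]$ of degree $e\le4$ on $27$ coordinates. Extend the elements of $J$ to disjoint triples and place $\tau_{v_j}$ on the triple beginning with $j$. Fix the remaining coordinates, at least $15$ in number, to digits with sum $c$. A monomial of degree at most $e$ has zero integral against this product unless it meets every triple exactly once. Among those that do, only the chosen monomial has a nonzero integral, and that integral is one. Lemma~\ref{lem:leading} shows that the tuples with sum $c$ are $B^{O(1)}$-norming in degree at most four. Apply duality to evaluation at the zero tuple.
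\end{proof}

\subsection{An outer code on sparse values}

We next pass from four coordinates to many, using an expander. Each site can hold only five digits, so the additions must be spread thinly. The closure and degree-reduction steps follow the strategy of Ref.~\cite{AR}.

\begin{lemma}[Norming cosets]
\label{lem:outer}
Let $R<k$, with $R^2/k$ larger than a suitable constant. There are a binary $R\times k$ matrix $H$ and an integer $h=\Theta(R^2/k)$, with $8\le h\le k$, such that the following holds for every $L$. Let $b$ be a vector whose $k$ entries are digits, except for at most five entries that are sums of six digits. Then
\[
 \mathcal C_b=V_L^k\cap\bigl(b+H^{\mathsf T}(\R/Q\Z)^R\bigr)
\]
is $B^{O(k^2)}$-norming in $V_L^k$ for the functions of degree less than $h$.
\end{lemma}

\begin{proof}
\emph{Expansion.}
Call the columns \emph{sites}, and make each site adjacent to $31$ distinct random rows. For a set $S$ of sites, let $\df(S)$ be $31|S|$ minus the number of rows adjacent to $S$. The probability that some set of size $i$ has $\df(S)>2i$ is at most
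\[
 \binom ki\binom{31i}{2i}\Bigl(\frac{62i}R\Bigr)^{2i}\le\bigl(O(ki/R^2)\bigr)^i.
\]
For a suitable $h=\Theta(R^2/k)$ this is at most $4^{-i}$ for all $i\le4h$. We can therefore fix $H$ with
\begin{equation}
 \df(S)\le2|S|\qquad\text{whenever }|S|\le4h.
 \label{eq:expand}
\end{equation}

\emph{Closure.}
Fix a monomial $\prod_{j\in J}\mathbf 1[x_j=v_j]$ of degree $e<h$. Let $S_0$ consist of $J$ and the exceptional sites of $b$. Repeatedly add any site that shares at least five rows with the current set. Each addition raises $\df$ by at least five, so Eq.~\eqref{eq:expand} permits at most $2|S_0|/3$ additions. We end with a set $S$ of size at most $3h$ such that every other site shares at most four rows with $S$.

A row adjacent to $c\ge2$ sites of a set contributes $c-1\ge c/2$ to $\df$. By Eq.~\eqref{eq:expand}, every nonempty subset of $S$ therefore has a site sharing at most four rows with the rest of that subset. We can thus order $S$ so that each site has at most four \emph{old} rows, meaning rows adjacent to earlier sites. Its other rows, at least $27$ in number, are \emph{new}.

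\emph{Extension.}
For $\xi\in V_L^S$, define a signed measure $\sigma_\xi$ on assignments $u$ of digits to rows. Rows not adjacent to $S$ receive zero. Process the sites $j\in S$ in order. Assign $27$ new rows of $j$ by the measure of Lemma~\ref{lem:local} for
\[
 c=\xi_j-b_j-\sum_{\text{old rows }i\text{ of }j}u_i,
\]
which is a sum of $5+6+4$ digits, and set any other new rows of $j$ to zero. The resulting measure has mass one and norm $B^{O(k)}$. On its support, $x=b+H^{\mathsf T}u$ equals $\xi$ on $S$, and every other entry of $x$ is a sum of $1+4$ digits. We may therefore regard $\sigma_\xi$ as a measure on $\mathcal C_b$.

\emph{Degree reduction.}
Consider any monomial of degree less than $h$, and let $U$ be the set of its sites outside $S$. If $U$ is empty, its integral against $\sigma_\xi$ is its value at $\xi$. We claim that otherwise the integral has strictly smaller degree as a function of $\xi$.

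Go through $S$ in reverse order. Call a site \emph{exposed} if at least five of its new rows are adjacent to $U$ or to later exposed sites. Whenever a site is not exposed, sum over its new rows. At that stage the monomial and the other remaining factors of $\sigma_\xi$ involve at most four of these rows, because earlier sites are adjacent to none of them. By Lemma~\ref{lem:local}, the summation sets those rows to zero and removes the factor belonging to the site. The integral thus depends on $\xi$ only at the exposed sites and at the monomial's own sites in $S$. If $X$ is the set of exposed sites, then
\[
 5|X|\le\df(U\cup X)\le2(|U|+|X|).
\]
Hence $|X|<|U|$, which proves the claim.

It follows that, if $\deg f\le e$, the chosen monomial has the same coefficient in $f$ as in the function $\xi\mapsto\int f\,d\sigma_\xi$. That coefficient is an alternating sum of $2^e$ values of this function, so its absolute value is at most $B^{O(k)}\max_{\mathcal C_b}|f|$. Lemma~\ref{lem:leading} completes the proof.
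\end{proof}

\subsection{Amplifying the distance}
\label{sec:amplify}

We now define the object to be iterated. For a distribution $\omega$ on bit strings, write $f(\omega)$ for the mean of a polynomial $f$.

\begin{definition}[Systems]
An \emph{$(L,r,N)$-system} consists of bits with rational weights and, for each $v\in V_L$, a nonempty finite set $T_v$ of probability distributions on these bits, subject to two conditions.
\begin{enumerate}
\item On the support of each $\omega\in T_v$, the weighted sum is a constant $z(\omega)$ with $z(\omega)\equiv v\pmod Q$ and $|z(\omega)|\le n^2Q$, where $Q=B^L$.
\item Each $T_v$ is $N$-norming in $\Omega=\bigcup_{v'}T_{v'}$ for the functions $\omega\mapsto f(\omega)$ with $\deg f<r$.
\end{enumerate}
\end{definition}

For $r=1$ we need only represent every sum of five digits. A simple batch code, in the sense of Ref.~\cite{IKOS}, does this with little more than one cell per digit position.

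\begin{lemma}[Initial system]
\label{lem:base}
For $k\ge2$ there is a $(k^5,1,1)$-system consisting of $k^5+5k^4$ cells.
\end{lemma}

\begin{proof}
Identify the positions $0\le p<k^5$ with the grid $\{1,\ldots,k\}^5$. Take one cell scaled by $B^p$ for each point $p$, and one cell scaled by $\sum_{p\in l}B^p$ for each axis-parallel line $l$. Given a line $l$ through $p$, represent the digit $B^pu$ by placing $u$ in the cell of $l$ and $-u$ in the cells of $l\setminus\{p\}$. An axis-parallel line meets at most one of the five sets $l\setminus\{p\}$. We can therefore choose lines for five digits greedily so that no cell is used twice. Set unused cells to zero, and let $T_v$ consist of the point mass at the string obtained for $v$.
\end{proof}

The amplification has two parts. Concatenation with Lemma~\ref{lem:outer} multiplies $r$ by $h$ and leaves $k-R$ independent residues modulo $Q$. Registers then carry between these residues, joining them into one residue modulo $Q^{k-R}$.

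\begin{lemma}[Amplification]
\label{lem:step}
Take $k,R,h$ as in Lemma~\ref{lem:outer}, with $k\ge\log n$, and put $k'=k-R$. Suppose $r'=hr\le n$. An $(L,r,N)$-system on $\nu$ bits yields a $(k'L,r',N')$-system on $\nu'$ bits, where
\[
 \nu'\le k\nu+O(k^3r'),\qquad\log N'\le k\log N+O(k^2\log B+k^3r').
\]
\end{lemma}

\begin{proof}
\emph{Concatenation.}
Take $k$ copies of the system, and view the elements of $\Omega^k$ as product distributions. For $b$ as in Lemma~\ref{lem:outer}, let
\[
 \widehat T_b=\bigcup_{x\in\mathcal C_b}T_{x_1}\times\cdots\times T_{x_k}.
\]
We claim that $\widehat T_b$ is $\widehat N$-norming in $\Omega^k$ for degree less than $r'$, with $\widehat N=N^kB^{O(k^2)}$.

Fix $\omega\in\Omega^k$, with $\omega_j\in T_{v_j}$. By duality, for each $y\in V_L$ there is a signed measure $\eta_{j,y}$ on $T_y$, of norm at most $N$, that agrees with $\omega_j$ in degree less than $r$. For $y=v_j$ choose the unit mass at $\omega_j$. Given $f$ of degree less than $r'$, let $g(x)$ be its integral against $\bigotimes_j\eta_{j,x_j}$. A monomial of $f$ has degree at least $r$ in fewer than $h$ blocks, and the other blocks contribute constants. Thus $g$ has degree less than $h$ on $V_L^k$. On $\mathcal C_b$ it is bounded by $N^k\max_{\widehat T_b}|f|$. Since $f(\omega)=g(v_1,\ldots,v_k)$, Lemma~\ref{lem:outer} proves the claim.

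\emph{Carries.}
Choose a real column basis of $H$ and sites $j_0,\ldots,j_{k'-1}$ outside it. Cramer's rule gives a $k'\times k$ matrix $G$ with $GH^{\mathsf T}=0$ that restricts to the identity on these sites. Its entries lie in $\Delta^{-1}\Z$ for a positive integer $\Delta\le k^k$ and are bounded by $k^k$. For $\omega\in\Omega^k$ put
\[
 c(\omega)=G\,(z(\omega_1),\ldots,z(\omega_k))^{\mathsf T}.
\]
Each coordinate of $c$ is a linear form in the bits that is constant on the support of $\omega$.

Fix $v\in V_{k'L}$. Sorting its five digits gives $v\equiv\sum_{p<k'}Q^pb_p\pmod{Q^{k'}}$, where each real number $b_p$ is a sum of five digits of the old system and at most five $b_p$ are nonzero. For an offset $w\in\{0,\ldots,r'-1\}^{k'+1}$, let $b(w)$ have entry $b_p+w_p$ at $j_p$ and zero elsewhere. Each $w_p$ is a digit, so Lemma~\ref{lem:outer} applies to $b(w)$. Define
\begin{equation}
 \zeta_0=-w_0,\qquad
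 \zeta_p=-w_p-\frac{c_{p-1}(\omega)-b_{p-1}-w_{p-1}}Q\quad(1\le p\le k').
 \label{eq:carry}
\end{equation}
For $\omega\in\widehat T_{b(w)}$, the vector $(z(\omega_j))_j$ lies in $b(w)+H^{\mathsf T}\R^R+Q\Z^k$. Hence $\zeta_p\in\Delta^{-1}\Z$. Also $|\zeta_p|\le2^{O(k^2)}$, because $n\le2^k$.

Store each integer $\Delta\zeta_p$ in a register from Lemma~\ref{lem:register} with degree parameter $r'$, and scale its weights by $Q^p/\Delta$. This uses $O(k^3r')$ bits in total. Scale block $j$ by $\sum_pQ^pG_{pj}$. The total weighted sum telescopes:
\[
 \sum_{p<k'}Q^pc_p(\omega)+\sum_{p\le k'}Q^p\zeta_p=\sum_{p<k'}Q^pb_p-Q^{k'}w_{k'}.
\]
Let $T'_v$ consist of these joint distributions, over all offsets $w$ and all $\omega\in\widehat T_{b(w)}$. The sum is congruent to $v$ and has absolute value at most $(5(s+2)+n)Q^{k'}$. This verifies the first condition.

\emph{Norming.}
Let $f$ have degree less than $r'$, with $|f|\le1$ on $T'_v$. By Lemma~\ref{lem:register}, its mean has the form
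\[
 F(\omega,\zeta)=\sum_\gamma f_\gamma(\omega)\zeta^\gamma,\qquad\deg f_\gamma+|\gamma|<r'.
\]
Substitute Eq.~\eqref{eq:carry} to obtain a function $\widetilde F(\omega,w)$ on $\Omega^k\times\R^{k'+1}$. For fixed $w$, it is the mean of a polynomial of degree less than $r'$ in the bits, since $c$ is linear and constant on each support. The first step therefore bounds $|\widetilde F|$ by $\widehat N$ for every $\omega\in\Omega^k$ and every $w$ in the grid of offsets.

For fixed $\omega$, the function $\widetilde F$ has degree less than $r'$ in $w$. Equation~\eqref{eq:carry} is triangular in $w$, so each pair $(\omega,\zeta)$ occurring in any $T'_{v'}$ is obtained from a real vector $w$ with entries bounded by some $Y=2^{O(k^2)}$. Lagrange interpolation in the $k'+1\le k$ coordinates gives
\[
 |F(\omega,\zeta)|\le\bigl(r'(Y+r')^{r'}\bigr)^k\widehat N=2^{O(k^3r')}\widehat N.\qedhere
\]
\end{proof}

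\subsection{Positive distributions and the final parameters}
\label{sec:positive}

A system matches moments only with signed measures. One further register gives probability distributions, at a cost logarithmic in $N$.

\begin{lemma}[Positivity]
\label{lem:positive}
Let $2\le d\le r\le n$. An $(L,r,N)$-system on $\nu$ bits yields distributions as in Lemma~\ref{lem:complete} on $\nu+O(\log N+d\log d)$ bits, with a rational phase $0<\phi<B^{-L}$.
\end{lemma}

\begin{proof}
Let $Z=\lceil Nd^d\rceil+1$. Append a register with degree parameter $d$ and range $|\zeta|<dZ$, and divide its weights by $Z$. For $b\in\{0,1\}$ put
\[
 \mathcal S_b=\{\omega\otimes\rho_{b-Zw}:0\le w<d,\ \omega\in T_w\}.
\]
On $\mathcal S_b$ the weighted sum is congruent to $b/Z$ modulo $Q$. Dividing all weights by $Q$ gives a phase vector $\theta$ with $\phi=1/(ZQ)$. It remains to find mixtures of $\mathcal S_0$ and of $\mathcal S_1$ with equal moments of degree less than $d$.

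If there are none, some polynomial of degree less than $d$ has positive mean throughout $\mathcal S_0$ and negative mean throughout $\mathcal S_1$. Write its mean as $F(\omega,y)$, a polynomial of degree less than $d$ in $y=\zeta/Z$. Let $M>0$ be the maximum of $|F(\omega,-w)|$ over $\omega\in\Omega$ and $0\le w<d$. Differentiating the Lagrange formula gives $|\partial_yF|\le d^dM$ on $[1-d,1]$. For $\omega\in T_w$, the sign of $F$ changes between $-w$ and $-w+1/Z$, so $|F(\omega,-w)|\le d^dM/Z$. Since each $T_w$ is $N$-norming, $M\le Nd^dM/Z<M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $k=\lceil2^\lambda\rceil$ and $R=\lceil k/\log^2n\rceil$, so that $h=\Theta(k/\log^4n)$. Let $t$ be the least integer with $h^t\ge d$. Then $t=O((\log n)/\lambda)$ and
\[
 k^t\le(k/h)^t\,hd=d\,2^{O(\lambda)}.
\]
Choose
\[
 s=\Bigl\lfloor\Bigl(1-\frac1{\log n}\Bigr)\frac n{k^{t+5}}\Bigr\rfloor.
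\]
If $C$ is large enough, then $s\ge k\ge\log n$, $h^t\le n$, and $\log s\ge\log(n/d)-O(\lambda)$.

Start with Lemma~\ref{lem:base} and apply Lemma~\ref{lem:step} $t$ times. This gives an $(L,h^t,N)$-system with $L=k^5(k-R)^t$. Since $h\le k$, its length $\nu$ and its constant $N$ satisfy
\[
 \nu\le k^t\bigl[(k^5+5k^4)(s+O(\log n))+O(tk^3)\bigr],\qquad
 \log N=O(k^{t+1}s\log s+tk^{t+3}).
\]
Lemmas~\ref{lem:positive} and~\ref{lem:complete} add $O(\log N+d\log n)$ qubits. As $d\le k^t$, the total length is at most
\[
 k^{t+5}s\,\bigl(1+O((\log n)/k)\bigr)\le n.
\]
Pad the code to length $n$ with qubits in a fixed state.

The logical phase is rational and lies strictly between $0$ and $B^{-L}$, so the gate has order greater than $B^L$. Finally, $tR/k=O(1/\log n)$ gives $Ls\ge n(1-O(1/\log n))$. Equation~\eqref{eq:AV} now yields
\[
 L\log B\ge\frac n2\log s-O(n)\ge\frac n2\log\frac nd-O(n\lambda).\qedhere
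\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove Eq.~\eqref{eq:main}, and with it the asymptotic law.

\begin{corollary}[Sharp order--distance tradeoff]
\label{cor:sharp}
If $d\ge2$ and $\log(n/d)/\sqrt{\log n\,\log\log n}\to\infty$, then both $M_d(n)$ and $\Gamma_d(n)$ equal
\[
 (n/d)^{(1/2+o(1))n}.
\]
In particular, for fixed $0<\delta<1$ and $d=\lceil n^\delta\rceil$, both equal $n^{((1-\delta)/2+o(1))n}$.
\end{corollary}

\section{Discussion}

In the range of Corollary~\ref{cor:sharp}, the largest transversal logical group carries $(\frac12+o(1))\log(n/d)$ bits per physical qubit. A cyclic group acting on one logical qubit already attains this value. Larger code dimensions and noncommuting gates add nothing to the leading exponent.

These results also measure how tight the cutoff of Ref.~\cite{HZHZ} is. Since $M_3(n)\le\beta_n\le n^{n/2}$, Theorem~\ref{thm:lower} gives $\beta_n=n^{(1/2+o(1))n}$. At distance $n^\delta$, Theorem~\ref{thm:upper} improves on it by a factor $n^{(\delta/2-o(1))n}$, both for logical orders of all codes and for physical orders of nondegenerate codes. The improvement is asymptotic and does not lower the six-qubit cutoff $q\le9$.

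Two questions remain. First, our lower bound loses its sharpness when $n/d$ is as small as $2^{O(\lambda)}$. At linear distance the upper bound is exponential in $n$, as are the groups constructed in Ref.~\cite{ZL}, but the best exponential rate is not determined here. Second, for degenerate codes we have no distance-dependent bound on $q_{\min}$, because the packing argument does not count physical gates that act trivially on the code.

\end{document}
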